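\documentclass[amsmath,amssymb,preprintnumbers]{revtex4}
\usepackage{bm}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Highest Efficiency of Four-wave Mixing in a Double-$\Lambda$ Scheme:\\
Exact Optimum with Decoherence and Arbitrary Pump Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the highest photon conversion efficiency that single-pass four-wave
mixing (FWM) can reach in a four-state double-$\Lambda$ medium. The two optical
depths, the decay rate of the ground-state coherence, and a limit on the pump
strength are given. The probe pulse may have any shape, and the pump amplitudes,
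pump phases and all three detunings may vary in space and time. For both forward
and backward generation we derive an upper bound and construct a stationary
scheme that reaches it. For equal optical depths the results are in closed form.
When the ground-state coherence decays, the best resonant forward scheme is
optimal only below a critical optical depth. Above it the optimum has three
layers, with the probe transition detuned in the first and the FWM transition
detuned in the last. If $C\gg1$ is the ratio of the optical pumping rate to the
decoherence rate, this lowers the smallest loss from $2\pi/\sqrt C$ to
$4/\sqrt C$, and no further reduction is possible. In backward generation,
uniform resonant pumping is optimal if and only if the two optical depths are
equal.
\end{abstract}
\maketitle

\section{Introduction}

Four-wave mixing (FWM) assisted by electromagnetically induced transparency
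(EIT) is an efficient way to change the frequency of light in a double-$\Lambda$
medium [1]. Payne and Deng [2] solved the pulsed weak-probe problem for uniform
pumps. They found that exact resonance limits the forward efficiency to 25\%,
and that detuning brings it close to 100\% provided absorption can be neglected.
Later work has sought to reduce that absorption. Position-dependent pumps lift
the 25\% limit on resonance [3], and Stefanatos {\it et al.}\ [4] optimized
their shapes, obtaining an efficiency $1-\pi^2/\al$ at large optical depth
$\al$. If the FWM field is generated backward, uniform pumps give
$[\al/(\al+4)]^2$ [5], and 91.2\% has been measured [6]. A position-dependent
detuning has been optimized numerically [7]. Each of these studies treats one
family of schemes. The bound of Ref.~[4], the closest earlier result, assumes a
steady state, exact resonance, equal optical depths and no ground-state
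decoherence. It does not tell whether detuned pumps, or pumps that vary in time
as in light storage [8], can do better. To our knowledge the optimum is unknown
in either geometry once these assumptions are dropped.

Here we drop all four. The study goes beyond earlier work in three respects.
(1) We obtain the exact optimum, forward and backward, over all probe pulses and
all space- and time-dependent pumps and detunings, for any pair of optical depths
and any decoherence rate. (2) We give the scheme that reaches it. With
decoherence, this scheme is strictly more efficient than that of Ref.~[4] above
a critical optical depth, and its efficiency keeps growing where that of the
earlier forward schemes falls. With unequal optical depths it is also strictly
more efficient than the uniform resonant backward scheme. (3) Under a stated
condition on the decay channels, the bound holds at any probe intensity, so that
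a large atomic coherence cannot raise the efficiency above the weak-probe
optimum. Our method uses local conservation laws as constraints, an idea taken
from work on bounds in photonics and spin control [9,10].

\section{Theoretical Model}

Consider atoms at rest that fill the region $0\le z\le L$ and start in state
$|0\rangle$. A probe pulse enters at $z=0$ and drives $|0\rangle\to|2\rangle$.
Two pumps couple a long-lived state $|1\rangle$ to $|2\rangle$ and $|3\rangle$,
and the FWM field is emitted on $|3\rangle\to|0\rangle$. We use the weak-probe
equations of Ref.~[2], with half Rabi frequencies $\Om_{ij}=\Om_{ji}^*$,
detunings $\de_j$, decay rates $\ga_j$ and propagation constants $\ka_{0j}$:
\begin{subequations}\label{model}
\begin{align}
\partial_tA_1&=(i\de_1-\ga_1/2)A_1+i\Om_{12}A_2+i\Om_{13}A_3,\\
\partial_tA_j&=(i\de_j-\ga_j/2)A_j+i\Om_{j0}+i\Om_{j1}A_1\qquad(j=2,3),\\
(\partial_z+c^{-1}\partial_t)\Om_{20}&=i\ka_{02}A_2,\qquad
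(\pm\partial_z+c^{-1}\partial_t)\Om_{30}=i\ka_{03}A_3 .
\end{align}
\end{subequations}
Throughout, the upper sign refers to forward and the lower sign to backward
generation. No FWM light is incident on the medium.

We let the complex pumps $\Om_{12},\Om_{13}$ and the real detunings $\de_j$ be
arbitrary functions of $z$ and $t$. A wave-vector mismatch is a $z$-dependent
phase of $\Om_{13}$, so it is included. The only restriction is a limit $W$ on
the resonant optical pumping rate out of $|1\rangle$,
\begin{equation}\label{budget}
4|\Om_{12}|^2/\ga_2+4|\Om_{13}|^2/\ga_3\le W .
\end{equation}
The optimum will depend only on the optical depths $\al_j=4\ka_{0j}L/\ga_j$ and
on $C=W/\ga_1$. We write
\begin{equation}
\ep=\frac{1}{\sqrt{1+C}},\qquad \si=1-\ep^2,\qquad r=\frac{1-\ep}{1+\ep},
\qquad\text{so that}\quad 1-\frac{\si}{2}=\frac{\si}{4}\Big(r+\frac1r\Big).
\end{equation}
The case $\ga_1=0$ corresponds to $C=\infty$ and $\si=r=1$.

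Let $\zeta=z/L$, $p=\Om_{20}/\sqrt{\ka_{02}L}$ and $m=\Om_{30}/\sqrt{\ka_{03}L}$.
Then $|p|^2$ and $|m|^2$ are the photon fluxes divided by the column density of
atoms. For $j=2,3$ put $B_j=\sqrt{\ga_j}A_j$, $g_j=2\Om_{j1}/\sqrt{\ga_j}$ and
$\De_j=2\de_j/\ga_j$. Eq.~(\ref{budget}) becomes $|g_2|^2+|g_3|^2\le W$, and
Eqs.~(\ref{model}) become
\begin{subequations}\label{scaled}
\begin{align}
2\partial_tA_1&=(2i\de_1-\ga_1)A_1+ig_2^*B_2+ig_3^*B_3,\label{sA}\\
(2/\ga_2)\partial_tB_2&=(i\De_2-1)B_2+i\sqrt{\al_2}\,p+ig_2A_1,\label{sB2}\\
(2/\ga_3)\partial_tB_3&=(i\De_3-1)B_3+i\sqrt{\al_3}\,m+ig_3A_1,\label{sB3}\\
\Big(\partial_\zeta+\frac Lc\partial_t\Big)p&=\frac i2\sqrt{\al_2}\,B_2,\qquad
\Big(\pm\partial_\zeta+\frac Lc\partial_t\Big)m=\frac i2\sqrt{\al_3}\,B_3.\label{sM}
\end{align}
\end{subequations}

\vskip 10pt
We begin by counting photons. Define the integrals over all time
\begin{equation}
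F(\zeta)=\int|p|^2dt,\qquad G(\zeta)=\int|m|^2dt,\qquad
a_j^2(\zeta)=\ga_j\int|A_j|^2dt,
\end{equation}
with $a_j\ge0$. They are finite because the pulse has finite energy and the
medium has no gain. We normalize to $F(0)=1$, so the efficiency is $\eta=G(1)$
forward and $\eta=G(0)$ backward. For a stationary solution the same reasoning
applies with the time integrals left out. With a prime for $d/d\zeta$,
Eq.~(\ref{sM}) gives the net numbers of probe photons absorbed and of FWM
photons emitted per unit length,
\begin{equation}
J\equiv-F'=\sqrt{\al_2}\,{\rm Re}\!\int ipB_2^*dt,\qquad
K\equiv\pm G'=-\sqrt{\al_3}\,{\rm Re}\!\int imB_3^*dt .
\end{equation}
Put $x=J/a_2$ and $y=K/a_3$, taking a quotient to be zero if its denominator,
and hence its numerator, vanishes. The Cauchy--Schwarz inequality gives
\begin{equation}\label{box}
x^2\le\al_2F,\qquad y^2\le\al_3G .
\end{equation}
We also introduce the real vectors
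\begin{equation}
\bm U=(x,y),\qquad \bm b=(b_2,b_3)=(x-a_2,\;y+a_3).
\end{equation}

Suppose first that $\ga_1>0$. Each $|A_j|^2$ is then integrable and has an
integrable derivative, so it vanishes as $t\to\infty$. Multiply
Eqs.~(\ref{sA})--(\ref{sB3}) by $A_1^*$, $B_2^*$ and $B_3^*$, take real parts
and integrate over time. The result is
\begin{equation}\label{balance}
T_2-T_3=a_1^2,\qquad J=a_2^2+T_2,\qquad T_3=a_3^2+K,
\end{equation}
where $T_2=-{\rm Re}\int ig_2A_1B_2^*dt$ and $T_3={\rm Re}\int ig_3A_1B_3^*dt$.
The last two relations say that $T_j=a_jb_j$. By the Cauchy--Schwarz inequality
$b_j^2\le\int|g_jA_1|^2dt$, and therefore $|\bm b|^2\le Ca_1^2$. Hence
\begin{equation}\label{pre}
a_2b_2-a_3b_3\ge|\bm b|^2/C .
\end{equation}
If $\ga_1=0$, we add the three equations before integrating. Then
$a_2b_2-a_3b_3=J-K-a_2^2-a_3^2$ is the excitation left in the atoms at the end.
It is not negative, so Eq.~(\ref{pre}) holds for $C=\infty$ as well.

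The left side of Eq.~(\ref{pre}) equals $\bm U\cdot\bm b-|\bm b|^2$. Thus
$|\bm b|^2\le\si\,\bm U\cdot\bm b$, and $\bm b$ lies in the disk
\begin{equation}\label{disk}
\big|\bm b-\tfrac12\si\bm U\big|\le\tfrac12\si|\bm U| .
\end{equation}
For any $0\le\nu\le1$ let $\bm V=(\nu x,y)$. Then
$K-\nu J=\bm V\cdot(\bm b-\bm U)$. Its maximum over the disk is
$h(\nu;x^2,y^2)$, where
\begin{equation}\label{h}
h(\nu;s_2,s_3)=\frac{\si}{2}\left[\sqrt{(s_2+s_3)(\nu^2s_2+s_3)}
-\frac12\Big(r+\frac1r\Big)(\nu s_2+s_3)\right].
\end{equation}
Together with Eq.~(\ref{box}), this gives the inequality on which the rest of
the paper is based:
\begin{equation}\label{local}
K-\nu J\le H(\nu;\al_2F,\al_3G),\qquad
H(\nu;S_2,S_3)\equiv\max_{0\le s_j\le S_j}h(\nu;s_2,s_3).
\end{equation}
The pulse shape, the pump profiles and the detunings no longer appear in it.

\vskip 10pt
We next evaluate $H$. It is continuous, and it is nondecreasing and homogeneous
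of degree one in $(S_2,S_3)$. Let $u=|\bm V|/|\bm U|$, so that
$u^2=(\nu^2s_2+s_3)/(s_2+s_3)$ and $\nu\le u\le1$. Differentiation gives
\begin{equation}\label{der}
\frac{\partial h}{\partial\nu}=-s_2\Big[1-\frac\si2\Big(1+\frac\nu u\Big)\Big],\quad
\frac{\partial h}{\partial s_2}=\frac{\si}{4u}(u-\nu r)\Big(u-\frac\nu r\Big),\quad
\frac{\partial h}{\partial s_3}=\frac{\si}{4u}(r-u)\Big(\frac1r-u\Big).
\end{equation}
By the first formula, the slope of $H$ in $\nu$ lies between $-S_2$ and $0$.
The radicand in Eq.~(\ref{h}) is $(\nu s_2+s_3)^2+(1-\nu)^2s_2s_3$. Its root is
therefore at most $\frac12(\nu^{1/2}+\nu^{-1/2})(\nu s_2+s_3)$, with equality
when $s_3=\nu s_2$. For $S_2,S_3>0$ it follows that
\begin{equation}\label{sign}
H>0\quad\text{for }0\le\nu<r^2,\qquad H=0\quad\text{for }r^2\le\nu\le1 .
\end{equation}

Now take $\nu<r^2$ and set $Q=(r^2-\nu^2)/(1-r^2)$. By Eq.~(\ref{der}), $h$
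increases with $s_2$ while $u\ge\nu/r$, that is, while $s_2\le Qs_3/\nu^2$. It
increases with $s_3$ while $u\le r$, that is, while $s_3\le Qs_2$. At most one
of these conditions can fail, because $Q-\nu=(r^2-\nu)(1+\nu)/(1-r^2)>0$. The
function $h$ is concave in $(s_2,s_3)$, being a geometric mean of linear
functions minus a linear function. Its maximum is thus at
\begin{equation}\label{xy}
x^2=\min(S_2,\,QS_3/\nu^2),\qquad y^2=\min(S_3,\,QS_2).
\end{equation}
For $C=\infty$ this means $x^2=S_2$ and $y^2=S_3$. Euler's relation for the
homogeneous function $h$ then yields
\begin{equation}\label{Hexp}
H=\begin{cases}
S_3P(\nu)/\nu, & S_2>QS_3/\nu^2,\\
S_2P(\nu), & S_3>QS_2,\\
h(\nu;S_2,S_3), & \text{otherwise},
\end{cases}
\qquad P(\nu)=\frac{(1-\nu)(r^2-\nu)}{(1+r)^2}.
\end{equation}
Equality in Eq.~(\ref{local}) is reached with the positive roots $x,y$ of
Eq.~(\ref{xy}) and
\begin{equation}\label{opt}
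\bm b=\frac\si2\Big(\bm U+\frac{\bm V}{u}\Big),\quad a_2=x-b_2,\quad a_3=b_3-y,
\quad J_*=xa_2,\quad K_*=ya_3 .
\end{equation}
Here $(1-\si)x\le a_2\le x$ and $J_*=-\partial H/\partial\nu$. Also $a_3>0$,
because $K_*=H+\nu J_*>0$.

\vskip 10pt
This equality can be produced by real fields. Suppose that $F>0$, $G>0$ and
$0\le\nu<r^2$ are functions on $0<\zeta<1$ that obey
\begin{equation}\label{traj}
F'=-J_*,\qquad \pm G'=K_*,
\end{equation}
with $S_2=\al_2F$ and $S_3=\al_3G$. Choose the time-independent detunings and
pumps
\begin{equation}\label{scheme}
\de_1=0,\quad \De_2=\frac{\sqrt{\al_2F-x^2}}{a_2},\quad
\De_3=\frac{\sqrt{\al_3G-y^2}}{a_3},\quad
g_j=\sqrt W\,\frac{b_j}{|\bm b|}\,e^{i\phi_j}.
\end{equation}
To fix the phases, let $p=\sqrt F e^{i\psi_2}$ and $m=\sqrt G e^{i\psi_3}$, with
\begin{equation}\label{phases}
\psi_2'=-\frac{\De_2a_2^2}{2F},\quad \pm\psi_3'=-\frac{\De_3a_3^2}{2G},\quad
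e^{i\phi_2}=\frac{\sqrt{\al_2}\,p}{x-i\De_2a_2},\quad
e^{i\phi_3}=\frac{\sqrt{\al_3}\,m}{y+i\De_3a_3}.
\end{equation}
The last two quotients have unit modulus by Eq.~(\ref{scheme}). Then
\begin{equation}\label{atoms}
A_1=-|\bm b|/\sqrt W,\qquad B_2=ia_2e^{i\phi_2},\qquad B_3=-ia_3e^{i\phi_3}
\end{equation}
is a stationary solution of Eqs.~(\ref{scaled}). Indeed, Eqs.~(\ref{sB2}) and
(\ref{sB3}) reduce to $b_2=x-a_2$ and $b_3=y+a_3$. Eq.~(\ref{sA}) reduces to
equality in Eq.~(\ref{pre}), which holds because $\bm b$ is on the rim of the
disk. Eq.~(\ref{sM}) reads $p'/p=-a_2(x+i\De_2a_2)/(2F)$ and
$\pm m'/m=a_3(y-i\De_3a_3)/(2G)$. The real parts of these relations are
Eq.~(\ref{traj}), and the imaginary parts are the equations for $\psi_j$.

Long pulses approach the efficiency of this solution. To see this, Fourier
transform Eqs.~(\ref{model}) in time, as in Ref.~[2]. Near $\om=0$ the matrix of
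the atomic equations has an inverse that is bounded uniformly in $\zeta$. For
$\ga_1>0$ this is because all three levels are damped. For $\ga_1=0$ the
detunings vanish, and the determinant at $\om=0$ is a fixed multiple of
$\ga_2\ga_3W$. The matrix $Z(\om)$ that carries $(p,m)$ from $\zeta=0$ to
$\zeta=1$ is therefore analytic near $\om=0$. So is the conversion amplitude,
which is $Z_{21}$ forward and $-Z_{21}/Z_{22}$ backward. In the latter case
$Z_{22}(0)\ne0$, since otherwise $m(1)=0$ would force $Z_{21}(0)=0$ and make $Z$
singular. A Gaussian probe of length $\tau$ thus reaches the stationary
efficiency to within $O(\tau^{-2})$.

\vskip 10pt
It remains to choose $\nu(\zeta)$. Let $R=G/F$ and
$\cH(\nu,R)=H(\nu;\al_2,\al_3R)$. Eq.~(\ref{h}) implies
\begin{equation}\label{small}
\cH(\nu,R)\ge\tfrac12\si\sqrt{\al_2\al_3R}-\al_2\nu-\al_3R .
\end{equation}
Because $H$ is nondecreasing, Eq.~(\ref{local}) stays true when $F$ and $G$ are
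replaced by $F+\lambda$ and $G+\lambda^2$ with a constant $\lambda>0$. In
deriving the two upper bounds we make this replacement and let $\lambda\to0$ at
the end. Zeros of $F$ and $G$ then cause no difficulty.

For backward generation define $\Psi(R)=\int_0^RdX/\cH(X,X)$. The integral
converges at zero by Eq.~(\ref{small}). It diverges at $R=r^2$, because
Eq.~(\ref{sign}) and the bound on the slope give $\cH(R,R)\le\al_2(r^2-R)$.
Taking $\nu=R$ in Eq.~(\ref{local}), we have
\begin{equation}\label{ric}
-R'=(K-RJ)/F\le\cH(R,R).
\end{equation}
As we move from $\zeta=1$, where $R\le\lambda$, toward $\zeta=0$, the quantity
$\Psi(R)$ grows at a rate of at most one. Hence $R$ never reaches $r^2$, and
$\Psi(\eta)\le1$. Conversely, define $R(\zeta)$ by $\Psi(R)=1-\zeta$, put
$\nu=R$, integrate $F'=-J_*$ and set $G=RF$. This solves Eq.~(\ref{traj}), so
the bound is attained. The highest backward efficiency $\eta_B$ is therefore
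given by
\begin{equation}\label{back}
\boxed{\;\int_0^{\eta_B}\frac{dR}{\cH(R,R)}=1\;}
\end{equation}

For forward generation fix a number $k>0$. The function
$\cH(0,R)/R=H(0;\al_2/R,\al_3)$ falls continuously and strictly from $\infty$ to
$0$, so it equals $k$ at a single point $R_k$. For $0<R<R_k$ the equation
\begin{equation}\label{nuk}
\cH(\nu,R)=k(\nu+R)
\end{equation}
has exactly one root $\nu_k(R)$ in $(0,r^2)$, since its left side falls to zero
as $\nu\to r^2$ while its right side rises. In each case of Eq.~(\ref{Hexp}) it
reduces to a quadratic equation. For $R\ge R_k$ we put $\nu_k=0$. Then
$\cH(\nu_k,R)\le k(\nu_k+R)$ for all $R$. From
$\cH(\nu,R)\ge\cH(0,R)-\al_2\nu$ we obtain
\begin{equation}\label{dom}
R+\nu_k\ge\cH(0,R)/(k+\al_2),
\end{equation}
so $I_k(R)=\int_0^RdX/[X+\nu_k(X)]$ converges by Eq.~(\ref{small}). Now
$R'=(K+RJ)/F$, and Eq.~(\ref{local}) gives
\begin{equation}\label{lyap}
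\frac{d}{d\zeta}\big[\ln F+I_k(R)\big]=\frac{K-\nu_kJ}{F(R+\nu_k)}\le k .
\end{equation}
Integration yields $\ln\eta\le k+\ln R-I_k(R)$, with $R$ taken at $\zeta=1$. The
right side increases with $R$ up to $R_k$ and is constant beyond it. Hence
$\eta\le R_k\exp[k-I_k(R_k)]$ for every $k$.

To attain this bound, follow Eq.~(\ref{traj}) with $\nu=\nu_k(R)$ from $R=0$ to
$R=R_k$. Eq.~(\ref{lyap}) is then an equality, and $R'=(R+\nu_k)(k+\cJ)$, where
$\cJ=J_*/F$ lies between $0$ and $\al_2$. The length of medium required is
\begin{equation}\label{ell}
\ell(k)=\int_0^{R_k}\frac{dR}{(R+\nu_k)(k+\cJ)} .
\end{equation}
By Eq.~(\ref{dom}) and dominated convergence, $\ell$ is continuous, and
\begin{equation}
\frac{\ln(1+R_k)}{k+\al_2}\le\ell(k)\le
\Big(1+\frac{\al_2}{k}\Big)\int_0^{R_k}\frac{dR}{\cH(0,R)} .
\end{equation}
Thus $\ell\to\infty$ as $k\to0$ and $\ell\to0$ as $k\to\infty$. Some $k$ has
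$\ell(k)=1$, and for that $k$ the bound is attained. The highest forward
efficiency is therefore
\begin{equation}\label{forw}
\boxed{\;\eta_F=\min_{k>0}\;R_k\exp\left[k-\int_0^{R_k}\frac{dR}{R+\nu_k(R)}\right]\;}
\end{equation}

Eqs.~(\ref{back}) and (\ref{forw}), with the scheme (\ref{scheme}), are the main
results. Section III interprets them and evaluates them in closed form.
Section IV compares them with the best earlier schemes.

\section{Discussions}

The origin of the limit is the relation $K=ya_3$. FWM photons are produced only
where $|3\rangle$ is populated, and a populated state also scatters light. The
three-photon destructive interference of Ref.~[2] is the extreme case $a_3=0$,
in which both processes stop. Likewise, pumps of limited strength can move an
excitation from $|2\rangle$ to $|3\rangle$ only by populating $|1\rangle$.
Eqs.~(\ref{back}) and (\ref{forw}) give the best compromise among these losses.
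They show that no time dependence of the pumps, including storage followed by
retrieval, can exceed the best stationary efficiency.

\vskip 10pt
Consider first a very thick medium. Setting $\nu=r^2$ in Eq.~(\ref{local}) gives
$K\le r^2J$. After integration over $\zeta$, in either geometry,
\begin{equation}\label{ceiling}
\eta\le r^2=\left(\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}\right)^2
=1-\frac{4}{\sqrt C}+O(C^{-1}).
\end{equation}
Limits of a similar algebraic form occur in spin dynamics [10]. Both geometries
approach this ceiling. Multiplying $\al_2$ and $\al_3$ by $n$ is the same as
extending $\zeta$ to $n$. Backward, $\Psi(\eta_B)=n$ gives $\eta_B\to r^2$ as
$n\to\infty$. Forward, $\ell(k)=n$ forces $k\to0$, and so $\nu_k(R)\to r^2$. For
each fixed $R$ we then have $\eta_F\ge Re^{-I_k(R)}\to r^2R/(R+r^2)$. Since $R$
may be as large as we please, $\eta_F\to r^2$.

\vskip 10pt
We next examine backward generation with $\al_2=\al_3=\al$. Since $\nu=R<Q$,
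Eq.~(\ref{xy}) calls for no detuning, and Eq.~(\ref{opt}) gives $b_2=b_3$. The
optimal scheme is then the uniform resonant one of Ref.~[5], which is thereby
shown to be the best of all schemes, with or without decoherence. Here
$\cH(R,R)=\frac12\al\si\sqrt R\,(r-\sqrt R)(r^{-1}-\sqrt R)$, and
Eq.~(\ref{back}) gives
\begin{equation}\label{backeq}
\eta_B=r^2\left(\frac{e^{\al\ep}-1}{e^{\al\ep}-r^2}\right)^2 .
\end{equation}
This tends to the known value $[\al/(\al+4)]^2$ as $\ep\to0$.

Unequal optical depths lead to a different scheme. The vector $\bm b$ bisects
the angle between $\bm U$ and $\bm V$. Wherever both transitions are resonant,
therefore,
\begin{equation}\label{ratio}
\arctan\left|\frac{g_3}{g_2}\right|=\frac12\left[\arctan\sqrt{\frac{\al_3R}{\al_2}}
+\arctan\sqrt{\frac{\al_3}{\al_2R}}\right].
\end{equation}
At the far end, where $R=0$, the two pumping rates are equal. As $R\to1$ the
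ratio tends to the matching condition
$\ka_{02}|\Om_{13}|^2=\ka_{03}|\Om_{12}|^2$ of Ref.~[2]. For finite $C$,
Eq.~(\ref{xy}) also detunes the stronger transition wherever $Q/R$ is less than
the ratio of the larger optical depth to the smaller. A uniform resonant scheme
has $x^2=\al_2F$, $y^2=\al_3G$ and a constant ratio $|b_3/b_2|=|g_3/g_2|$. When
$\al_2\ne\al_3$ it cannot follow Eq.~(\ref{ratio}), so it cannot make
Eq.~(\ref{ric}) an equality throughout. Its efficiency is then strictly below
$\eta_B$.

\vskip 10pt
We now turn to forward generation with $\al_2=\al_3=\al$. Write $N=F+G$ and
$R=\tan^2\theta$. Where both transitions are resonant, $\bm U$ has polar angle
$\theta$ and $\bm U\cdot\bm V=\al(\nu F+G)$. Eq.~(\ref{nuk}) then states that
the angle $2\beta$ from $\bm U$ to $\bm V$ is a constant, with
\begin{equation}
\cos2\beta=\frac{\si}{2-\si+2k/\al}<\frac{2r}{1+r^2}.
\end{equation}
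The vector $\bm b$ has length $\si|\bm U|\cos\beta$ and polar angle
$\theta+\beta$. Eq.~(\ref{traj}) reads $\bm U'=\frac12\al(\bm b-\bm U)$, or
\begin{equation}\label{mid}
\theta'=\tfrac14\al\si\sin2\beta,\qquad (\ln N)'=-\al(1-\si\cos^2\beta).
\end{equation}
The conditions for resonance to be optimal, $\nu/u\le r$ and $u\le r$, become
\begin{equation}\label{window}
\cos(\theta+2\beta)\le r\cos\theta,\qquad \sin\theta\le r\sin(\theta+2\beta).
\end{equation}

If $\cos2\beta\le r$, both conditions hold all the way from $\theta=0$ to
$\theta=\pi/2-2\beta$, where $\nu$ returns to zero. Then $\eta_F$ equals
\begin{equation}\label{res}
\eta_{\rm res}=\cos^2\!2\beta\;e^{-\al(1-\si\cos^2\beta)},\qquad
\al\si\sin2\beta=2\pi-8\beta .
\end{equation}
For $\si=1$ this is the efficiency found in Ref.~[4]. By the second equation,
the case $\cos2\beta\le r$ is the case
\begin{equation}\label{crit}
\al\le\al_c=\frac{4\arcsin r}{\si\sqrt{1-r^2}} .
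\end{equation}
For large $C$, $\al_c\simeq\pi C^{1/4}$. Even weak decoherence therefore makes
the critical optical depth modest.

For $\al>\al_c$ we have $\cos2\beta>r$, and Eq.~(\ref{window}) holds only for
$\theta_1\le\theta\le\theta_1+\Theta$, where
\begin{equation}\label{defs}
\tan\theta_1=\frac{\cos2\beta-r}{\sin2\beta},\qquad
\Theta=\frac\pi2-2\beta-2\theta_1,\qquad
\nu_1=\frac{r(\cos2\beta-r)}{1-r\cos2\beta}.
\end{equation}
The inequality $\cos2\beta<2r/(1+r^2)$ ensures that $\Theta>0$, and $\nu_1$ is
the value of $\nu$ at both ends of the interval. At its first end $u=\nu_1/r$,
and at its second end $u=r$. Because $Q>\nu$, the solution cannot pass from one
detuned case of Eq.~(\ref{Hexp}) to the other without crossing the resonant
case. The medium thus divides into three layers. The probe transition is detuned
in the first, both transitions are resonant in the second, and the FWM
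transition is detuned in the third.

The outer layers can also be integrated. Differentiate Eq.~(\ref{nuk}) along the
solution, using $\partial\cH/\partial\nu=-\cJ$ and $R'=(R+\nu)(k+\cJ)$. This
gives
\begin{equation}
\nu'=(R+\nu)\frac{\partial\cH}{\partial R}-\cH,\qquad\text{while}\qquad
(\nu F+G)'=(\nu'+\cH)F .
\end{equation}
In the first layer $\cH=\al RP/\nu$, so $\nu'=\al P$ and $F+G/\nu$ is constant.
The constant is $1$, because Eq.~(\ref{nuk}) makes both $\nu$ and $R/\nu$ vanish
at the entrance. In the third layer $\cH=\al P$, so $\nu'=-\al P$, and $\nu F+G$
keeps its exit value $\eta_F$. Each outer layer has thickness
$\int_0^{\nu_1}d\nu/(\al P)$. In the middle layer $\nu F+G=uN\cos2\beta$.
Matching gives $N=r/\cos2\beta$ at the first junction and
$\eta_F=rN\cos2\beta$ at the second. With Eq.~(\ref{mid}) we obtain, for
$\al>\al_c$,
\begin{subequations}\label{three}
\begin{align}
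\eta_F&=r^2\exp\left[-\frac{4\Theta\,(1-\si\cos^2\beta)}{\si\sin2\beta}\right],\\
\al&=\frac2\ep\ln\frac{r^2(1-\nu_1)}{r^2-\nu_1}+\frac{4\Theta}{\si\sin2\beta}.
\label{threeb}
\end{align}
\end{subequations}
Eq.~(\ref{threeb}) states that the three thicknesses add up to one, and it fixes
$\beta$.

The purpose of the outer layers can be read from Eq.~(\ref{atoms}). Near the
entrance the FWM field is too weak to stimulate much emission. Resonant EIT
would still maintain a ground-state coherence proportional to the full probe
amplitude there, and its decay would waste photons. Detuning the probe
transition lowers $x$, and with it $|A_1|$. Near the exit the two fields
exchange roles. The optimum thus requires less coherence in these layers than
resonant EIT provides.

\vskip 10pt
Finally, consider a probe of any intensity, with the atoms described by a
density matrix $\rho$ that starts in $|0\rangle$. Assume that each level
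$|j\rangle$ loses population at the rate $\ga_j$, either to $|0\rangle$ or out
of the four-state system. Put $a_j^2=\ga_j\int\rho_{jj}dt$. In $J$ and $K$
replace $A_j$ by $\rho_{j0}$, and in $T_j$ replace $A_1A_j^*$ by $\rho_{1j}$.
The population equations give the same balance as before. Positivity of $\rho$
gives $|\rho_{j0}|^2\le\rho_{jj}$ and $|\rho_{1j}|^2\le\rho_{11}\rho_{jj}$,
which is all that the two Cauchy--Schwarz steps require. Eq.~(\ref{local}) is
homogeneous, so the same upper bounds follow. They also cover pump depletion, as
long as Eq.~(\ref{budget}) holds inside the medium. Payne and Deng [2] showed
that maximum coherence is unnecessary for efficient conversion. Under the
present assumption, a large coherence created by the pulse cannot improve on the
weak-probe optimum at all. If the excited states decay into $|1\rangle$, or if
$\ga_1$ is pure dephasing, we claim the bounds only for a weak probe.

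\section{Comparison with earlier schemes}

In this section we measure the improvement for $\al_2=\al_3=\al$. All numbers
come from substitution in the formulas above; no simulation is involved.

We first check that Eq.~(\ref{res}) is, at every $\al$, the best that a
stationary resonant forward scheme can do in the presence of decoherence. With
all detunings zero, eliminating the atoms from Eqs.~(\ref{scaled}) gives, for
$\bm E=(p,m)^T$ and $\bm g=(g_2,g_3)^T$,
\begin{equation}
\bm E'=-\frac\al2\left[1-\frac{\bm g\bm g^\dagger}{\ga_1+|\bm g|^2}\right]\bm E
\equiv-\frac\al2\big[(1-\si)+\si M\big]\bm E,\qquad 0\le M\le1 .
\end{equation}
Remove the factor $e^{-\al(1-\si)\zeta/2}$ from $\bm E$. What remains obeys
Eq.~(\ref{sM}) with optical depth $\al\si$ and
$(B_2,B_3)^T=i\sqrt{\al\si}\,M\bm E$. Since $M\ge M^2$, it satisfies
$J-K\ge a_2^2+a_3^2$, which is Eq.~(\ref{pre}) for $C=\infty$. Applying the
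$C=\infty$ bound and restoring the factor gives $\eta\le\eta_{\rm res}$.
Eq.~(\ref{mid}), which is the protocol of Ref.~[4] for optical depth $\al\si$,
attains it.

For $\al>\al_c$ the three-layer scheme is strictly better. Take the $k$ with
$\ell(k)=1$. The resonant protocol has $x^2=\al F$ and $y^2=\al G$ everywhere.
For $R<\tan^2\theta_1$ and $\nu=\nu_k(R)$ we have $\partial h/\partial s_2<0$ at
that point, so $h<H$. Eq.~(\ref{lyap}) is then strict on an interval, and
$\eta_{\rm res}<\eta_F$.

The difference is largest in a thick medium. Eq.~(\ref{res}) gives
$d\ln\eta_{\rm res}/d\al=\si/(2\cos2\beta)-1+\si/2$, which changes sign at
$\tan\beta=\ep$. Hence
\begin{equation}\label{resmax}
\max_\al\eta_{\rm res}=\left(\frac{1-\ep^2}{1+\ep^2}\right)^2
\exp\left[-\frac{\ep\,(2\pi-8\arctan\ep)}{1-\ep^2}\right]
=1-\frac{2\pi}{\sqrt C}+O(C^{-1}),
\end{equation}
and $\eta_{\rm res}\to0$ as $\al\to\infty$. The uniform detuned scheme of
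Ref.~[2], with $g_2=g_3=\sqrt{W/2}$, $\de_1=0$ and $\De_2=\De_3=\De$, has the
stationary efficiency
\begin{equation}
\eta=\frac14\left|\exp\Big[-\frac{\al}{2(1+C-i\De)}\Big]
-\exp\Big[-\frac{\al}{2(1-i\De)}\Big]\right|^2 .
\end{equation}
For $1\ll\al\ll C$ the two terms interfere constructively at
$\De\simeq\al/2\pi$, where $\eta\simeq1-2\pi^2/\al-\al/(2C)$. The maximum over
$\al$ is again $1-2\pi/\sqrt C$ to leading order. By contrast, $\eta_F$ rises to
the ceiling (\ref{ceiling}). For large $C$ the smallest loss is thus reduced by
the factor $\pi/2$. Equivalently, the pump intensity needed for a given small
loss is reduced by $\pi^2/4\simeq2.5$.

As an example take $C=399$, so that $\ep=0.05$ and $\al_c\simeq10.6$. No
stationary resonant forward scheme exceeds about 73.7\% at any optical depth.
Setting $\cos2\beta=0.993$ in Eqs.~(\ref{defs}) and (\ref{three}) gives
$\al\simeq73$ and $\eta_F\simeq79.1\%$, against $\eta_{\rm res}\simeq73.3\%$ in
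the same medium. The ceiling is 81.9\%.

The bound can also be set against experiment. In our notation the backward
measurement of Ref.~[6] had $\al=130$, $\ga_2=\ga_3=\ga$,
$|\Om_{12}|=|\Om_{13}|=0.6\ga$ and $\ga_1=7\times10^{-4}\ga$, so that
$C\simeq4.1\times10^3$. Eq.~(\ref{backeq}) gives 92.3\%, and the measured value
was $(91.2\pm0.6)\%$. At these parameters no reshaping of the probe, the pumps
or the detunings could gain much more than one percentage point.

\section{Conclusion}

We have obtained the exact maximum of the FWM photon conversion efficiency in a
double-$\Lambda$ medium, for forward and for backward generation, at arbitrary
optical depths and ground-state decoherence. A single local inequality bounds
every pulsed and time-dependent scheme, and an explicit stationary scheme
reaches the bound. At equal optical depths the known uniform backward scheme is
optimal, and so is the known resonant forward scheme below a critical optical
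depth. Above that depth a three-layer scheme is strictly better, and it lowers
the smallest forward loss from $2\pi/\sqrt C$ to $4/\sqrt C$.

These results apply to a single pass of unfocused beams through atoms at rest,
under the combined pump limit (\ref{budget}). Reaching the optimum in general
requires spatial control of the pump amplitudes and phases and of the
excited-state shifts. It also requires a long probe pulse. For a prescribed
short pulse the bounds remain valid, but we do not claim that they can be
attained.

\section*{List of References}
\begin{itemize}
\item[1.] S.E. Harris, Phys. Today {\bf 50}, 36 (1997); M. Jain et al., Phys.
Rev. Lett. {\bf 77}, 4326 (1996); A.J. Merriam et al., Phys. Rev. Lett.
{\bf 84}, 5308 (2000).

\item[2.] M.G. Payne and L. Deng, Phys. Rev. A {\bf 65}, 063806 (2002),
arXiv:quant-ph/0203076.

\item[3.] C.-Y. Lee et al., Opt. Express {\bf 24}, 1008 (2016); J.-Y. Juo et
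al., Phys. Rev. A {\bf 97}, 053815 (2018). Conversion by a position-dependent
dark superposition was proposed earlier by E. Paspalakis and Z. Kis,
arXiv:quant-ph/0307209.

\item[4.] D. Stefanatos, A. Smponias, H.R. Hamedi, and E. Paspalakis, Opt. Lett.
{\bf 45}, 6090 (2020), arXiv:2112.13615. That study applies optimal control
theory to the resonant steady-state equations with $\al_2=\al_3$ and $\ga_1=0$.
Eq.~(\ref{res}) with $\si=1$ and the linear sweep of the pump mixing angle are
its results; its angle $\theta_0$ is our $\pi/2-\beta$. In that special case our
contribution is only the proof that detuned and time-dependent schemes cannot do
better.

\item[5.] H. Kang, G. Hernandez, and Y. Zhu, Phys. Rev. A {\bf 70}, 061804(R)
(2004); Z.-Y. Liu et al., Sci. Rep. {\bf 7}, 15796 (2017); C.-Y. Cheng, J.-J.
Lee, Z.-Y. Liu, J.-S. Shiu, and Y.-F. Chen, Phys. Rev. A {\bf 103}, 023711
(2021), arXiv:2009.11021. The uniform backward scheme and its efficiency come
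from these studies.

\item[6.] C.-Y. Cheng et al., Opt. Lett. {\bf 46}, 681 (2021), arXiv:2012.08070.
The Rabi frequencies quoted there are twice the half Rabi frequencies used here.

\item[7.] N. Jia, H.R. Hamedi, and J. Qian, arXiv:2509.12827 (2025). There a
single detuning profile is optimized by a genetic algorithm, at fixed pump
profiles, to offset a phase mismatch. Some of the profiles are far from
resonance at both ends of the medium and near resonance in the middle, which
resembles the layered structure found here. No upper bound is derived.

\item[8.] A.V. Gorshkov et al., Phys. Rev. Lett. {\bf 98}, 123601 (2007). That
study shows that the optimal efficiency of light storage is set by the optical
depth.

\item[9.] Z. Kuang and O.D. Miller, Phys. Rev. Lett. {\bf 125}, 263607 (2020);
H. Zhang, Z. Kuang, S. Puri, and O.D. Miller, Phys. Rev. Lett. {\bf 127}, 110506
(2021), arXiv:2105.06054. These studies replace the equations of motion by
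conservation laws and compute bounds numerically. In the present problem such a
relaxation can be solved analytically and is exact.

\item[10.] N. Khaneja, T. Reiss, B. Luy, and S.J. Glaser, J. Magn. Reson.
{\bf 162}, 311 (2003); H. Yuan, C.P. Koch, P. Salamon, and D.J. Tannor, Phys.
Rev. A {\bf 85}, 033417 (2012). Transfer through two decaying states with a
bounded coupling is limited there to the amplitude $\sqrt{1+\xi^2}-\xi$, where
$\xi$ is the ratio of decay to coupling. Our $r$ is the square of this
expression at $\xi=C^{-1/2}$. The idea of maximizing the local ratio of gain to
loss, which underlies Eq.~(\ref{nuk}), also comes from this line of work. Light
propagation is not treated there.
\end{itemize}
\end{document}
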